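\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\HP}{{\mathcal H}_P}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ints}{{\mathbb Z}}
\numberwithin{equation}{section}
\begin{document}

\title[Perturbation entropy of nonsingular transformations]
{PERTURBATION ENTROPY OF NONSINGULAR TRANSFORMATIONS, GENERATORS
AND THE MACAEV NORM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voiculescu used quasicentral approximation in the Macaev norm to define an
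entropy which makes sense for every nonsingular transformation. He asked
whether it is a non-trivial invariant when there is no equivalent invariant
probability measure. We show that it is not: on a nonatomic space it is then
always infinite. In particular this is so for all ergodic transformations of
type $II_\infty$ and type $III$. For these we prove more. Every number in
$[0,\log q]$ is the perturbation entropy of a dense set of generators with $q$
atoms. As applications we obtain a criterion for the existence of an invariant
probability measure and a growth bound for unbounded Fredholm modules. We also
give a modified invariant which takes a continuum of values in type
$II_\infty$.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

The modulus of quasicentral approximation was introduced by Voiculescu
\cite{V1} to measure what part of a tuple of operators survives perturbations
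from a normed ideal. For commuting self-adjoint operators and suitable Lorentz
ideals it detects absolutely continuous spectrum. At the end of the Lorentz
scale lies the Macaev ideal, for which the modulus is finite on every tuple
\cite{V2}, and here it detects entropy. Relations with the entropy of
dynamical systems, random walks and subshifts were found in \cite{V3},
\cite{V4} and \cite{Ok} respectively.

The invariant attached in \cite{V3} to a transformation $\theta$ is called its
perturbation entropy. When $\theta$ is ergodic and preserves a probability
measure it lies between two universal multiples of the Kolmogorov--Sinai
entropy. Its definition, however, involves only the measure class. It is
therefore a candidate for an entropy of type $III$ transformations, to which
neither the classical definition nor that of Krengel \cite{Kr1} applies. In
Section 8 of \cite{V5} Voiculescu poses the problem of deciding whether it is a
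non-trivial invariant for transformations with no equivalent invariant
probability measure. This paper solves that problem.

Let us fix the setting. We denote by $(\Omega,\mu)$ a standard probability
space and by $\theta$ an invertible transformation of $\Omega$ preserving the
class of $\mu$. On $L^2(\Omega,\mu)$ we have the multiplication operators and
the Koopman unitary
$$U\xi=\left(\frac{d(\mu\circ\theta^{-1})}{d\mu}\right)^{1/2}
\xi\circ\theta^{-1}.$$
The Macaev norm of an operator with singular values $s_1\geq s_2\geq\cdots$ is
$|X|_\infty^-=\sum_m s_m/m$. For a finite set $\tau$ of operators,
$k_\infty^-(\tau)$ is the least limiting value of
$\max_{T\in\tau}|[A_l,T]|_\infty^-$ along finite rank positive contractions
$A_l\uparrow 1$.

\begin{defn*}
A {\bf $q$-partition} is a measurable map
$\alpha:\Omega\to\{0,\ldots,q-1\}$. We put
$$K(\theta,\alpha)=\sup_\varphi\; k_\infty^-(\varphi\cup\{U\}),$$
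where $\varphi$ runs through the finite sets of functions of $\alpha$. The
{\bf perturbation entropy} of $\theta$ is
$\HP(\theta)=\sup_{\alpha}K(\theta,\alpha)$, the supremum being over all
finite partitions.
\end{defn*}

Any finite set of simple functions consists of functions of one partition, so
this is the definition given in \cite{V5}. The answer to the problem is
negative.

\begin{thmA}
If $\mu$ is nonatomic and $\theta$ preserves no probability measure equivalent
to $\mu$, then $\HP(\theta)=\infty$.
\end{thmA}

Neither ergodicity nor conservativity is assumed. One might hope to save the
invariant by evaluating $K(\theta,\alpha)$ on a generator, or by taking the
infimum over generators. Two-set generators do exist when there is no finite
invariant measure, by a theorem of Krengel \cite{Kr2} which Hochman \cite{Ho}
has extended to the Borel category. Our second theorem rules out both repairs.
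We call $\theta$ {\bf null} if it preserves no nonzero finite measure
absolutely continuous with respect to $\mu$. An ergodic $\theta$ is null
exactly when it has no equivalent invariant probability measure. The distance
between two $q$-partitions is $\mu\{\alpha\neq\alpha'\}$.

\begin{thmB}
Let $\mu$ be nonatomic and let $\theta$ be null. For every $q\geq2$ and every
$t\in[0,\log q]$, the generators $\alpha$ with $K(\theta,\alpha)=t$ are dense
among the $q$-partitions.
\end{thmB}

The difficulty is that there is no Shannon--McMillan--Breiman theorem here.
Nor does it suffice to find a partition in which all words occur, because a
quasicentral approximate unit may ignore words of small total measure. Indeed,
for null $\theta$ a generic partition has $K(\theta,\alpha)=0$
(Corollary \ref{generic}). What we need is a partition which releases
information at a fixed linear rate at {\it all} large times. We construct one at
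random. The construction is possible because an orbit of a null transformation
spends almost all of its time in sets of very small measure, and on those sets
we are free to make the partition very fine.

The paper is arranged as follows. Section 2 fixes the notation.

Section 3 proves a trace formula which expresses $\langle A\xi,\xi\rangle$ as a
sum of traces of commutators along a path of density matrices. It gives a lower
bound for $K(\theta,\alpha)$ whenever the measures of cylinders decay
exponentially. Testing commutators against a flow to infinity is Voiculescu's
method (see \cite{V2,V3,V4}). The density matrices we use are those of repeated
measurement, as in the dynamical entropy of Alicki and Fannes \cite{AF}.

Section 4 gives a matching upper bound, using approximate units whose
commutator with $U$ reduces to the difference of two projections. The
Radon--Nikodym cocycle does not enter either estimate.

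In Section 5 we build the random partition and prove Theorem A. The one result
from ergodic theory that we need for it is the theorem of Hajian and Kakutani
\cite{HK}.

In Section 6 we prove Theorem B. We follow Krengel's idea \cite{Kr2} of writing
the sets of a dense sequence on remote translates, taking care that this does
not alter $K(\theta,\alpha)$. A criterion for the existence of an invariant
probability measure follows (Corollary \ref{criterion}).

In Section 7 we show that in type $II_\infty$ one does get a non-trivial
invariant by shrinking both the ideal and the class of functions. We have no
such substitute in type $III$. Section 8 applies the construction to unbounded
Fredholm modules. Two routine facts about Lorentz norms are proved in the
appendix.

\section{\bf DEFINITIONS AND NOTATIONS}

All logarithms are natural. Subsets of $\Omega$ are Borel, and we discard
invariant null sets when convenient.

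\subsection{\bf Lorentz Norms}

Let $\psi$ be a strictly increasing concave function on $\{0,1,2,\ldots\}$ with
$\psi(0)=0$. For a finite rank operator $X$ we set
$$|X|_\psi=\sum_{m\geq1}s_m\,(\psi(m)-\psi(m-1))
=\sum_{m\geq1}(s_m-s_{m+1})\,\psi(m).$$
This is a norm, and $|BXC|_\psi\leq\|B\|\,|X|_\psi\|C\|$; see \cite{GK}.
Clearly
\begin{equation}\label{rankbound}
|X|_\psi\leq\|X\|\,\psi(\rank X).
\end{equation}
The Macaev norm corresponds to $\psi(m)=1+\frac12+\cdots+\frac1m$, which lies
between $\log m$ and $1+\log m$.

\subsection{\bf The Quasicentral Modulus}

\begin{defn}
For a finite set $\tau$ of bounded operators, $k_\psi(\tau)$ is the infimum of
$$\liminf_{l\to\infty}\;\max_{T\in\tau}|[A_l,T]|_\psi$$
over all increasing sequences of finite rank operators $0\leq A_l\leq1$ which
converge strongly to $1$. For the Macaev norm we write $k_\infty^-(\tau)$.
\end{defn}

By Lemma \ref{monotone} the word ``increasing'' may be omitted.

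\subsection{\bf Partitions And Names}

We identify a bounded function $f$ with its multiplication operator, so that
$U^*fU=f\circ\theta$. Replacing $\mu$ by an equivalent measure conjugates all
these operators by a single unitary, and so leaves the moduli unchanged.

The {\bf $n$-name} of $x$ for the $q$-partition $\alpha$ is the word
$$\alpha^n(x)=(\alpha(x),\alpha(\theta x),\ldots,\alpha(\theta^{n-1}x)).$$
For a word $w$ of length $|w|=n$, the {\bf cylinder} $[w]=[w]_\alpha$ is the
set $\{\alpha^n=w\}$. We call $\alpha$ a {\bf generator} if the functions
$\alpha\circ\theta^n$, $n\in\ints$, generate the $\sigma$-algebra modulo null
sets. (For the generators we construct, the $n\geq0$ suffice.)

We shall use the standard estimate that, for $0<\eta\leq1/2$, at most
$e^{\kappa(\eta)n}$ words differ from a given word of length $n$ in at most
$\eta n$ places, where
$$\kappa(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)+\eta\log q.$$
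Note that $\kappa(\eta)\to0$ as $\eta\to0$.

\subsection{\bf Thin And Negligible Sets}

\begin{defn}
For $S\subset\Omega$ put
$$d_S(n)=\sup_{x\in\Omega}\#\{0\leq i<n\ |\ \theta^ix\in S\}.$$
The set $S$ is {\bf thin} if $d_S(n)=o(n)$. It is {\bf negligible} if
$\#\{|i|\leq n\ |\ \theta^ix\in S\}=o(n)$ for almost every $x$.
\end{defn}

Thin sets are negligible. Both classes are closed under translation by powers
of $\theta$ and under finite unions. Since $\mu$ need not be invariant, a thin
set may have measure close to $1$.

\section{\bf A TRACE FORMULA AND THE LOWER BOUND}

Fix a $q$-partition $\alpha$ and a unit vector $\xi$. Let
$e_a=1_{\{\alpha=a\}}$, let $v=e^{2\pi i\alpha/q}$, and put
$$\cE(X)=\sum_{a=0}^{q-1}e_aXe_a=\frac1q\sum_{j=0}^{q-1}v^jXv^{-j}.$$
For $n\geq0$ define
$$\rho_n=\sum_{|w|=n}\langle\,\cdot\,,U^n1_{[w]}\xi\rangle\,U^n1_{[w]}\xi.$$
The vectors in this sum are mutually orthogonal. Hence
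\begin{equation}\label{rho}
\rho_n\geq0,\qquad\Tr\rho_n=1,\qquad
\|\rho_n\|=\max_{|w|=n}\int_{[w]}|\xi|^2d\mu.
\end{equation}
Since $e_aU^n1_{[w]}=U^n1_{[wa]}$ we also have
\begin{equation}\label{step}
\rho_{n+1}=U\cE(\rho_n)U^*.
\end{equation}

\begin{prop}\label{trace}
Suppose that $\sum_n\|\rho_n\|<\infty$. Then for every finite rank operator $A$
and every $N\geq0$,
$$\Tr(A\rho_N)=\sum_{n\geq N}\Tr\big((A-\cE(A))\rho_n\big)
+\sum_{n>N}\Tr\big((UAU^*-A)\rho_n\big).$$
\end{prop}

\begin{proof}[\bf Proof]
By \eqref{step},
$\Tr(\cE(A)\rho_n)=\Tr(A\cE(\rho_n))=\Tr(UAU^*\rho_{n+1})$. Therefore
$$\Tr(A\rho_n)-\Tr(A\rho_{n+1})=\Tr\big((A-\cE(A))\rho_n\big)
+\Tr\big((UAU^*-A)\rho_{n+1}\big).$$
Now sum over $n\geq N$. For $X$ of finite rank
$|\Tr(X\rho_n)|\leq\|X\|_1\|\rho_n\|$, so both series converge absolutely and
$\Tr(A\rho_n)\to0$.
\end{proof}

\begin{thm}\label{lower}
Suppose that there are $N\geq0$ and $L>0$ with
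\begin{equation}\label{hyp}
\sum_{n\geq N}\min\{1,m\|\rho_n\|\}\leq L\,\psi(m)\quad\text{for all }m\geq1.
\end{equation}
For $c>0$ let $\varphi_c=\{c(v^j-1)\ |\ 0\leq j<q\}$. Then
$$k_\psi(\varphi_c\cup\{U\})\geq\frac{c}{(1+c)L}.$$
\end{thm}

\begin{proof}[\bf Proof]
The case $m=1$ of \eqref{hyp} shows that Proposition \ref{trace} applies. Let
$A$ be self-adjoint and of finite rank. The second expression for $\cE$ gives
$|A-\cE(A)|_\psi\leq\max_j|[A,v^j]|_\psi$. Estimating both series in
Proposition \ref{trace} by Lemma \ref{dual}, we get
\begin{align*}
\Tr(A\rho_N)&\leq L\big(\max_j|[A,v^j]|_\psi+|[A,U]|_\psi\big)\\
&\leq L(1+c^{-1})\max_{T\in\varphi_c\cup\{U\}}|[A,T]|_\psi.
\end{align*}
If $A_l\uparrow1$ then $\Tr(A_l\rho_N)\to1$, and the result follows.
\end{proof}

\begin{cor}\label{frostman}
Let $s>0$. Suppose that there are a set $G$ of positive measure and a constant
$C$ such that $\mu(G\cap[w])\leq Ce^{-s|w|}$ for all words $w$. Then
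$K(\theta,\alpha)\geq s$.
\end{cor}

\begin{proof}[\bf Proof]
Take $\xi=\mu(G)^{-1/2}1_G$. By \eqref{rho} we have
$\|\rho_n\|\leq C'e^{-sn}$ with $C'=C/\mu(G)$. Choose $N\geq1$ with
$C'e^{-s(N-1)}\leq e^{-1}$. Then
$$\sum_{n\geq N}\min\{1,m\|\rho_n\|\}
\leq\int_0^\infty\min\{1,me^{-1-su}\}\,du.$$
The integral equals $m/(es)$ for $m=1,2$ and $(\log m)/s$ for $m\geq3$. Thus
\eqref{hyp} holds for the Macaev norm with $L=1/s$. Now let $c\to\infty$ in
Theorem \ref{lower}.
\end{proof}

\section{\bf PAIRS OF PROJECTIONS AND THE UPPER BOUND}

\begin{defn}
Let $\cW$ be a nonempty set of words of length $R$. Its {\bf defect} for
$\alpha$ is
$$\epsilon(\alpha,\cW)=\frac1R\sum_{u=0}^{R-1}
\mu\{x\ |\ \alpha^R(\theta^{-u}x)\notin\cW\}.$$
\end{defn}

\begin{thm}\label{upper}
For $R$ in an infinite set of positive integers, let $\cW_R$ be a nonempty set
of words of length $R$. Suppose that $\epsilon(\alpha,\cW_R)\to0$. Then for
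every finite set $\varphi$ of functions of $\alpha$,
$$k_\psi(\varphi\cup\{U\})\leq\liminf_R\frac{\psi(2R^2\,\#\cW_R)}{R}.$$
In particular, $K(\theta,\alpha)\leq\liminf_RR^{-1}\log\#\cW_R$.
\end{thm}

\begin{proof}[\bf Proof]
Let $\xi_1,\xi_2,\ldots$ be bounded functions which are dense in $L^2$. Let $P$
be the projection onto the span of the vectors
$$1_{[w]}U^{-u}\xi_i,\qquad w\in\cW_R,\quad0\leq u<R,\quad1\leq i\leq R,$$
so that $\rank P\leq R^2\,\#\cW_R$. Define the finite rank positive contraction
$$A_R=\frac1R\sum_{u=0}^{R-1}U^uPU^{-u}.$$

Let $f$ be a function of $\alpha$ and let $0\leq u<R$. Each spanning vector is
an eigenvector of $f\circ\theta^u$ and of its adjoint, so $P$ commutes with
$f\circ\theta^u$. This means that $U^uPU^{-u}$ commutes with $f$. Hence
$[A_R,f]=0$.

Next,
$$UA_RU^*-A_R=\frac1R(U^RPU^{-R}-P).$$
The difference of these two projections has norm at most $1$ and rank at most
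$2\rank P$. By \eqref{rankbound},
$|[A_R,U]|_\psi\leq\psi(2R^2\,\#\cW_R)/R$.

Finally let $B=\{\alpha^R\notin\cW_R\}$. For $i\leq R$ the vector
$(1-1_B)U^{-u}\xi_i$ is in the range of $P$, so that
$$\|(1-P)U^{-u}\xi_i\|\leq\|1_BU^{-u}\xi_i\|
=\|(1_B\circ\theta^{-u})\xi_i\|.$$
Squaring and averaging over $u$ gives
$\langle(1-A_R)\xi_i,\xi_i\rangle\leq\|\xi_i\|_\infty^2\,
\epsilon(\alpha,\cW_R)$. Thus $A_R\to1$ strongly, and Lemma \ref{monotone}
completes the proof.
\end{proof}

\begin{rems*}
For the translation of $\ints$, take for $\cW_R$ the $R$-names of the points of
$[-2R,2R]$. The theorem gives $\HP(\theta)=0$. So atoms must be excluded in
Theorems A and B.
\end{rems*}

\section{\bf TRANSFORMATIONS WITHOUT FINITE INVARIANT MEASURE}

A set $W$ is {\bf weakly wandering} if the sets $\theta^{m}W$ are pairwise
disjoint for $m$ in some infinite subset of $\ints$. The theorem of Hajian and
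Kakutani \cite{HK} states that an invertible nonsingular transformation has an
equivalent invariant probability measure if and only if it has no weakly
wandering set of positive measure.

Let $\Omega_0$ be a countable union of weakly wandering sets having the largest
possible measure. Translates of weakly wandering sets are weakly wandering, so
we may take $\Omega_0$ to be invariant. A finite invariant measure vanishes on
weakly wandering sets, so $\theta$ is null on $\Omega_0$. The complement of
$\Omega_0$, if it has positive measure, carries an equivalent invariant
probability measure by \cite{HK}. Consequently $\theta$ is null if and only if
$\mu(\Omega_0)=1$, and the hypothesis of Theorem A implies that
$\mu(\Omega_0)>0$.

If $\theta$ is null we may therefore assume that $\Omega=\Omega_0$. There are
then no periodic points, since a weakly wandering set cannot contain one.

\begin{lemma}\label{section}
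If $\theta$ is null then there is a thin set $W$ which meets every orbit.
\end{lemma}

\begin{proof}[\bf Proof]
We first check that a weakly wandering set $V$ is thin. Suppose that
$\theta^{m_1}V,\ldots,\theta^{m_J}V$ are disjoint, where $m_1<\cdots<m_J$, and
let $I=\{0\leq i<n\ |\ \theta^ix\in V\}$. The integers $i+m_l$ with $i\in I$
and $l\leq J$ are distinct. Hence $J\,d_V(n)\leq n+m_J-m_1$, and $J$ is
arbitrary.

Write $\Omega=\bigcup_{j\geq1}V_j$ with $V_j$ weakly wandering. Let $\Omega_j$
be the union of the orbits which meet $V_j$ but no earlier $V_i$. Call a set
$j$-separated if it never contains both $x$ and $\theta^ix$ with
$1\leq i\leq j$. As $C$ runs through a countable algebra of sets which
separates points, the sets $C\setminus\bigcup_{i=1}^j\theta^{-i}C$ are
$j$-separated, and they cover $\Omega$ because there are no periodic points.
Enumerate them as $C_1,C_2,\ldots$ and define recursively
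$$F_l=(C_l\cap V_j\cap\Omega_j)\setminus
\bigcup_{l'<l}\;\bigcup_{|i|\leq j}\theta^iF_{l'}.$$
Then $W_j=\bigcup_lF_l$ is a $j$-separated subset of $V_j\cap\Omega_j$ which
meets every orbit in $\Omega_j$. The set $W=\bigcup_jW_j$ meets every orbit,
and for every $J$,
$$d_W(n)\leq\max\{d_{V_1}(n),\ldots,d_{V_J}(n),\,1+n/J\}.$$
So $W$ is thin.
\end{proof}

Fix such a $W$. Let $r(x)$ be the integer of least absolute value with
$\theta^{-r(x)}x\in W$, the positive one being chosen in case of a tie. The
sets
$$S_j=\{|r|<j\}=\bigcup_{|i|<j}\theta^iW,\qquad j\geq1,$$
are thin and increase to $\Omega$.

\begin{lemma}\label{density}
Let $\theta$ be null and let $0\leq\delta\leq1$. There is a set $D$ such
that\\
(1) $\#\{0\leq i<n\ |\ \theta^ix\in D\}=\delta n+o(n)$ uniformly in $x$, and\\
(2) the partition $1_D$ has $e^{o(n)}$ different $n$-names.
\end{lemma}

\begin{proof}[\bf Proof]
Let $D$ be the set where
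$\lfloor\delta(r+1)\rfloor-\lfloor\delta r\rfloor=1$. Each orbit is divided
into intervals, one around each visit to $W$, along which $r$ increases by $1$
at every step. These intervals cut an orbit segment of length $n$ into at most
$p=d_W(n)+2=o(n)$ pieces. By telescoping, the number of visits to $D$ in a
piece of length $\ell$ is within $1$ of $\delta\ell$. This proves (1).

The name of a piece of length $\ell$ is determined by the numbers
$\lfloor y+\delta i\rfloor$, $1\leq i\leq\ell$, where $y$ is the fractional
part of $\delta r$ at its first point. Each of these numbers jumps at most once
as $y$ runs through $[0,1)$, so the piece has at most $\ell+1$ possible names.
For a given division into at most $p$ pieces, the arithmetic-geometric mean
inequality bounds the product of the numbers $\ell+1$ by $(1+n/p)^p$. There are
at most $\sum_{i\leq p}\binom ni$ divisions. Both quantities are $e^{o(n)}$.
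\end{proof}

The next proposition is the main step. Its proof is a second moment argument of
the kind commonly used to bound Hausdorff dimension from below.

\begin{prop}\label{random}
Let $\mu$ be nonatomic, let $\theta$ be null, let $q\geq2$ and let
$0\leq t\leq\log q$. There is a $q$-partition $\beta$ with the following
properties.\\
(1) The number of $n$-names of $\beta$ is at most $e^{tn+o(n)}$.\\
(2) For each $s<t$ there are a set $G$ of positive measure and a constant $C$
such that $\mu(G\cap[w]_\beta)\leq Ce^{-s|w|}$ for all words $w$.
\end{prop}

\begin{proof}[\bf Proof]
Take $D$ from Lemma \ref{density} with $\delta=t/\log q$. Choose
$n_1<n_2<\cdots$ so that $d_{S_j}(n)\leq n/j$ for all $n\geq n_j$.

There are no periodic points and every orbit has measure zero. So for almost
every pair $(x,y)$ the points $\theta^ix$, $\theta^iy$, $i\geq0$, are all
distinct. Take a refining sequence of finite partitions which separates points.
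Passing to a subsequence, we obtain partitions
${\mathcal Q}_1,{\mathcal Q}_2,\ldots$, each refining the one before, with the
following property. Outside a set $E_j$ of pairs with
$$(\mu\times\mu)(E_j)\leq q^{-n_{j+1}},$$
the $2n_{j+1}$ points $\theta^ix$, $\theta^iy$, $0\leq i<n_{j+1}$, lie in
different atoms of ${\mathcal Q}_j$.

By a {\it cell of level $j\geq1$} we mean a set $D\cap\{|r|=j\}\cap Q$ where
$Q$ is an atom of ${\mathcal Q}_j$. The cells form a countable disjoint family.
Give them independent labels, uniformly distributed in $\{0,\ldots,q-1\}$. Let
$\beta$ be equal to the label on each cell and to $0$ off the cells. As $\beta$
vanishes off $D$, Lemma \ref{density} gives (1) for every choice of labels.

Now let $n_j\leq n<n_{j+1}$ and $(x,y)\notin E_j$, and put
$$I=\{0\leq i<n\ |\ \theta^ix\in D\setminus S_j\}.$$
Since $j\to\infty$ with $n$, we have $\#I\geq\delta n-o(n)$ uniformly in $x$.
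For $i\in I$ the point $\theta^ix$ lies in a cell of level at least $j$. This
cell is contained in an atom of ${\mathcal Q}_j$, so it contains none of the
other $2n-1$ points of the two orbit segments. Thus the labels
$\beta(\theta^ix)$, $i\in I$, are independent of one another and of
$\beta^n(y)$. The probability that $\beta^n(x)=\beta^n(y)$ is therefore at most
$q^{-\#I}$. Integrating over $(x,y)$ and using Fubini's theorem, we find for
the expectation over the labels that
$${\mathbb E}\int_\Omega\mu([\beta^n(x)])\,d\mu(x)
\leq q^{-n_{j+1}}+q^{-\delta n+o(n)}\leq e^{-tn+o(n)}.$$

It follows that for almost every choice of labels,
$$\int_\Omega\sum_{n\geq0}e^{sn}\mu([\beta^n(x)])\,d\mu(x)<\infty$$
for all rational $s<t$, and hence for all $s<t$. Fix such a choice. Given $s$,
let $G$ be the set where the integrand is at most $C$, with $C$ so large that
$\mu(G)>0$. Any cylinder $[w]$ which meets $G$ has measure at most
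$Ce^{-s|w|}$, and (2) follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
The invariant set $\Omega_0$ has positive measure and $\theta$ is null on it.
Apply Proposition \ref{random} on $\Omega_0$ with $t=\log q$, and extend
$\beta$ by $0$. Property (2) is unaffected, since $G$ lies in the invariant set
$\Omega_0$. By Corollary \ref{frostman},
$$\HP(\theta)\geq K(\theta,\beta)\geq\log q,$$
and $q$ is arbitrary.
\end{proof}

\begin{rems*}
The infinite value is not caused by the freedom to use functions of large norm.
Taking $c=1$ in Theorem \ref{lower} shows that, for the partition just
constructed,
$$k_\infty^-(\{U,v,v^2,\ldots,v^{q-1}\})\geq\tfrac12\log q,$$
and all of these operators are unitary.
\end{rems*}

\section{\bf GENERATORS}

We first show that $\beta$ may be changed freely on a negligible set. We then
find a negligible set which is large enough to carry a generator.

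\begin{lemma}\label{stable}
Let $\beta$ be as in Proposition \ref{random}, and let $\alpha$ be a
$q$-partition such that $\{\alpha\neq\beta\}$ is negligible. Then $\alpha$ also
has property (2) of that proposition, and $K(\theta,\alpha)=t$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $0<\eta\leq1/2$. Let $Y_N$ be the set of those $x$ such that for all
$n\geq N$,
$$\#\{|i|\leq n\ |\ \alpha(\theta^ix)\neq\beta(\theta^ix)\}\leq\eta n.$$
By hypothesis $\mu(Y_N)\to1$.

Let $\cW_R$ consist of the words which differ from some $R$-name of $\beta$ in
at most $\eta R$ places. Then $\#\cW_R\leq e^{(t+\kappa(\eta))R+o(R)}$ and
$\epsilon(\alpha,\cW_R)\leq1-\mu(Y_R)$. Theorem \ref{upper} gives
$K(\theta,\alpha)\leq t+\kappa(\eta)$, and so $K(\theta,\alpha)\leq t$.

Now let $s<t$ and take $G$ and $C$ for $\beta$. Choose $N$ so that
$G'=G\cap Y_N$ has positive measure. If $|w|=n\geq N$, then
$G'\cap[w]_\alpha$ is covered by at most $e^{\kappa(\eta)n}$ sets
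$G\cap[w']_\beta$ with $|w'|=n$. Hence
$$\mu(G'\cap[w]_\alpha)\leq Ce^{-(s-\kappa(\eta))n}.$$
After enlarging $C$ this holds for all $n$. Since $s-\kappa(\eta)$ can be made
arbitrarily close to $t$, the partition $\alpha$ has property (2). Corollary
\ref{frostman} gives $K(\theta,\alpha)\geq t$.
\end{proof}

\begin{lemma}\label{krengel}
Let $\theta$ be null and let $0<\varepsilon<1$. There are a negligible set $Z$
with $\mu(Z)<\varepsilon$ and a measurable map $g:Z\to\{0,1\}$ such that every
partition which equals $g$ on $Z$ is a generator.
\end{lemma}

\begin{proof}[\bf Proof]
Let $B_1,B_2,\ldots$ list a countable dense subset of the measure algebra, each
member occurring infinitely often. Choose thin sets $G_m$ with
$\mu(G_m)>1-2^{-m}$, and integers $N_m$ with $d_{G_m}(n)\leq2^{-m}n$ for
$n\geq N_m$. The set $T_m=\bigcup_{|i|\leq N_m}\theta^iG_m$ is thin.

For any set $T$ and any integer $b$,
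$$\frac1n\sum_{u=1}^n\mu(\theta^{u-b}T)
=\int\frac1n\#\{1\leq u\leq n\ |\ \theta^{b-u}x\in T\}\,d\mu(x)
\leq\frac{d_T(n)}n.$$
We can therefore choose positive integers $u_1,u_2,\ldots$ in turn so that
\begin{equation}\label{far}
\mu(\theta^{u_m}T_m)+\sum_{l<m}\mu(\theta^{u_m-u_l}T_m)<\varepsilon2^{-m}.
\end{equation}
Put $Z_m=\theta^{u_m}G_m$ and $Z=\bigcup_mZ_m$. Then $\mu(Z)<\varepsilon$.

By the Borel--Cantelli lemma, for almost every $x$ there is an $M$ such that
$x\notin\theta^{u_m}T_m$ for all $m>M$. Fix $m>M$ and count the $i\in[-n,n]$
with $\theta^ix\in Z_m$. There are none if $n\leq N_m$, and at most
$2^{-m}(2n+1)$ if $n>N_m$. Since $Z_1\cup\cdots\cup Z_M$ is thin, the visits of
$x$ to $Z$ have upper density at most $2^{-M}$. We may increase $M$ at will, so
$Z$ is negligible.

Almost every $x\in Z$ lies in only finitely many $Z_m$. If $Z_m$ is the last of
them we put $g(x)=1_{B_m}(\theta^{-u_m}x)$, and on the remaining null set we
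put $g=0$. Suppose that $\alpha=g$ on $Z$. Then
$\alpha(\theta^{u_l}y)=1_{B_l}(y)$ whenever $y\in G_l$ and
$\theta^{u_l}y\notin Z_m$ for all $m>l$. By \eqref{far},
$$\mu\{\alpha\circ\theta^{u_l}\neq1_{B_l}\}
\leq2^{-l}+\sum_{m>l}\mu(\theta^{u_m-u_l}G_m)\leq2^{1-l}.$$
So the indicator of each set in our dense family is a limit in measure of
functions $\alpha\circ\theta^{u}$, and $\alpha$ is a generator.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Let $\alpha_0$ be any $q$-partition and let $0<\varepsilon<1$. Take $\beta$
from Proposition \ref{random}, take $Z$ and $g$ from Lemma \ref{krengel}, and
choose $j$ with $\mu(S_j)>1-\varepsilon$. Define
$$\alpha=\left\{\begin{array}{ll}
g&\text{on }Z,\\
\alpha_0&\text{on }S_j\setminus Z,\\
\beta&\text{elsewhere.}
\end{array}\right.$$
Then $\alpha$ is a generator and $\mu\{\alpha\neq\alpha_0\}<2\varepsilon$.
Since $S_j\cup Z$ is negligible, Lemma \ref{stable} gives
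$K(\theta,\alpha)=t$.
\end{proof}

Although $\HP$ does not distinguish among these transformations, the function
$K$ does detect whether there is an invariant probability measure.

\begin{cor}\label{criterion}
Let $\mu$ be nonatomic and let $\theta$ be ergodic. Then $\theta$ has an
equivalent invariant probability measure if and only if $K(\theta,1_B)\to0$ as
$\mu(B)\to0$.
\end{cor}

\begin{proof}[\bf Proof]
If there is no such measure then $\theta$ is null, and Theorem B gives sets $B$
of arbitrarily small measure with $K(\theta,1_B)=\log2$. If there is one, we
may assume that it is $\mu$. Let $\mu(B)<\eta\leq1/2$, and let $\cW_R$ be the
set of binary words of length $R$ with at most $\eta R$ ones. By invariance and
the ergodic theorem, $\epsilon(1_B,\cW_R)\to0$. Theorem \ref{upper} gives
$K(\theta,1_B)\leq\kappa(\eta)$.
\end{proof}

\begin{cor}\label{generic}
If $\theta$ is null, then $K(\theta,\alpha)=0$ for all $\alpha$ in a dense
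$G_\delta$ set of $q$-partitions.
\end{cor}

\begin{proof}[\bf Proof]
Let ${\mathcal O}_m$ be the set of $\alpha$ for which there are $R\geq m$ and a
set $\cW$ of words of length $R$ with $\log\#\cW<R/m$ and
$\epsilon(\alpha,\cW)<1/m$. By nonsingularity the defect is continuous in
$\alpha$, so ${\mathcal O}_m$ is open. A partition which vanishes off some
$S_j$ has only $e^{o(R)}$ names of length $R$, and such partitions are dense.
Hence ${\mathcal O}_m$ is dense. By Theorem \ref{upper}, $K(\theta,\alpha)=0$
on $\bigcap_m{\mathcal O}_m$.
\end{proof}

\section{\bf A SUBSTITUTE IN THE TYPE $II_\infty$ CASE}

In this section $\theta$ is conservative and ergodic, and it preserves an
infinite $\sigma$-finite measure $\nu$ equivalent to $\mu$. By ergodicity $\nu$
is unique up to a scalar. So the class $\Phi_0$ of simple functions whose
support has finite $\nu$-measure depends only on $\theta$. For $\gamma\geq1$
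the function
$$\psi_\gamma(m)=(\log(m+e^\gamma))^\gamma-\gamma^\gamma$$
is increasing and concave, and it is comparable to $(\log(m+1))^\gamma$. For
$\gamma=1$ it gives a norm equivalent to the Macaev norm.

\begin{defn}
The {\bf perturbation exponent} $p(\theta)$ is the infimum of those
$\gamma\geq1$ for which $k_{\psi_\gamma}(\varphi\cup\{U\})>0$ for some finite
set $\varphi\subset\Phi_0$.
\end{defn}

This number is invariant under nonsingular conjugacy.

\begin{thm}
The perturbation exponent takes every value in $(1,\infty)$.
\end{thm}

\begin{proof}[\bf Proof]
Fix $0<a<1$. Let $(c_j)_{j\in\ints}$ and $(h_j)_{j\in\ints}$ be independent
random variables, with $c_j$ uniform on $\{1,2\}$ and $h_j$ a positive integer
satisfying ${\mathbb P}(h_j\geq n)=n^{-a}$. Let $Y$ be the corresponding
Bernoulli shift, and let $\theta$ be the tower over $Y$ with return time $h_0$.
It is conservative and ergodic. Its invariant measure $\nu$, normalised by
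$\nu(Y)=1$, is infinite. We show that $p(\theta)=1/a$.

If $0<b<a$, the strong law of large numbers gives
$(h_0+\cdots+h_{j-1})^b\leq\sum_{i<j}h_i^b=O(j)$ almost surely. If $b>a$, the
probabilities of the events $\max_{0\leq i<j}h_i<j^{1/b}$ are summable in $j$.
Hence $h_0+\cdots+h_{j-1}=j^{1/a+o(1)}$ almost surely. So almost every orbit
visits $Y$ a total of $n^{a+o(1)}$ times during $[0,n)$. The same holds
backwards in time.

Let $1\leq\gamma<1/a$ and choose $b$ with $a<b<1/\gamma$. A finite set
$\varphi\subset\Phi_0$ consists of functions of some $q$-partition $\alpha$
with $\nu\{\alpha\neq0\}<\infty$. By Hopf's ratio ergodic theorem, almost every
orbit visits $\{\alpha\neq0\}$ at most $R^b$ times during $[-R,R]$, once $R$ is
large. Let $\cW_R$ be the set of words with at most $R^b$ nonzero letters. Then
$\epsilon(\alpha,\cW_R)\to0$ and $\#\cW_R\leq(qR)^{R^b}$. Since
$$R^{-1}\psi_\gamma(2R^2\,\#\cW_R)=O\big(R^{b\gamma-1}(\log R)^\gamma\big),$$
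Theorem \ref{upper} gives $k_{\psi_\gamma}(\varphi\cup\{U\})=0$. Thus
$p(\theta)\geq1/a$.

Conversely let $0<b<a$. Let $\alpha$ be the $3$-partition equal to $c_0$ on $Y$
and to $0$ elsewhere. There are an integer $N$ and a set $G\subset Y$ of
positive measure whose points visit $Y$ at least $n^b/\log2$ times during
$[0,n)$, for all $n\geq N$. A name of a point of $Y$ which shows $j$ visits
prescribes $c_0,\ldots,c_{j-1}$. Hence $\nu(G\cap[w])\leq e^{-n^b}$ for
$|w|=n\geq N$. Choose $\xi$ with $|\xi|^2d\mu=\nu(G)^{-1}1_Gd\nu$. Then
$\|\rho_n\|\leq Ce^{-n^b}$ for some $C\geq1$ and all $n$. Splitting the sum
where $n^b=2\log(Cm)$ gives
$$\sum_{n\geq0}\min\{1,m\|\rho_n\|\}
\leq1+(2\log(Cm))^{1/b}+\sum_{n\geq0}e^{-n^b/2}\leq L\,\psi_{1/b}(m)$$
for a constant $L$. The functions $v^j-1$ belong to $\Phi_0$, so Theorem
\ref{lower} gives $p(\theta)\leq1/b$. Now let $b\to a$.
\end{proof}

\section{\bf UNBOUNDED FREDHOLM MODULES}

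That a positive quasicentral modulus obstructs the summability of unbounded
Fredholm modules goes back to Connes \cite{Co} and Voiculescu \cite{V2}. For our
generators the density matrices $\rho_n$ give an explicit bound directly.

\begin{prop}
Let $\mu$ be nonatomic and $\theta$ null, and let $\alpha$ be one of the
generators constructed in the proof of Theorem B, with $t>0$. Let
${\mathcal D}$ be a self-adjoint operator on $L^2(\Omega,\mu)$ with compact
resolvent. Suppose that each $Uv^j$ preserves the domain of ${\mathcal D}$ and
that $\|[{\mathcal D},Uv^j]\|\leq1$. Then
$$\Tr e^{-b|{\mathcal D}|}=\infty\quad\text{for all }b<t.$$
In particular, ${\mathcal D}$ is not finitely summable.
\end{prop}

\begin{proof}[\bf Proof]
We may assume that $b>0$. Choose $\lambda>1$ and $s$ with $b\lambda<s<t$. By
Lemma \ref{stable} and \eqref{rho} there is a unit vector $\xi$ for which
$\|\rho_n\|\leq Ce^{-sn}$. By \eqref{step}, $\rho_n$ is an average of the rank
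one projections onto the vectors $V\xi$, where $V$ is a product of $n$ of the
unitaries $Uv^j$.

Choose a unit vector $\zeta$ in the domain of ${\mathcal D}$ with
$\|\zeta-\xi\|<1-1/\lambda$. Then
$\|{\mathcal D}V\zeta\|\leq\|{\mathcal D}\zeta\|+n$. Let $Q_n$ be the spectral
projection of $|{\mathcal D}|$ for $[0,\lambda n]$. There is a constant $c<1$
such that, for all large $n$ and all such $V$,
$$\|(1-Q_n)V\xi\|\leq\|\zeta-\xi\|
+\frac{\|{\mathcal D}\zeta\|+n}{\lambda n}\leq c.$$
Hence $1-c^2\leq\Tr(Q_n\rho_n)\leq Ce^{-sn}\rank Q_n$. It follows that
$$\Tr e^{-b|{\mathcal D}|}\geq e^{-b\lambda n}\rank Q_n
\geq C^{-1}(1-c^2)e^{(s-b\lambda)n},$$
which tends to infinity with $n$.
\end{proof}

\appendix

\section{\bf TWO LEMMAS ON LORENTZ NORMS}

Both lemmas are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{dual}
Let $\rho_n$, $n\geq N$, be positive operators of trace $1$ which satisfy
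\eqref{hyp}. Then for every self-adjoint $X$ of finite rank,
$$\sum_{n\geq N}|\Tr(X\rho_n)|\leq L\,|X|_\psi.$$
\end{lemma}

\begin{proof}[\bf Proof]
Write $|X|=\sum_m(s_m-s_{m+1})P_m$, where $P_m$ is a projection of rank $m$.
Since $-|X|\leq X\leq|X|$, we have
$$|\Tr(X\rho_n)|\leq\sum_m(s_m-s_{m+1})\Tr(P_m\rho_n)
\leq\sum_m(s_m-s_{m+1})\min\{1,m\|\rho_n\|\}.$$
Now sum over $n$ and use \eqref{hyp}.
\end{proof}

\begin{lemma}\label{monotone}
Let $A_l$ be finite rank positive contractions converging strongly to $1$. Then
$$k_\psi(\tau)\leq\liminf_{l\to\infty}\;\max_{T\in\tau}|[A_l,T]|_\psi.$$
\end{lemma}

\begin{proof}[\bf Proof]
Pass to a subsequence along which the lower limit is a limit. For a finite rank
projection $Q$ put $A_l'=Q+(1-Q)A_l(1-Q)$. Then $Q\leq A_l'\leq1$ and
$$A_l'-A_l=Q(1-A_l)+(1-Q)(1-A_l)Q.$$
This operator has rank at most $2\rank Q$ and its norm tends to $0$. By
\eqref{rankbound}, $|A_l'-A_l|_\psi\to0$.

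We now build an increasing sequence. At the $j$-th step let $Q$ project onto the
span of the first $j$ vectors of an orthonormal basis and the range of the
previous term. Take as the next term an $A_l'$ with $l\geq j$ and
$|A_l'-A_l|_\psi<1/j$. The resulting sequence increases to $1$, and its
commutator norms have the required limit.
\end{proof}

\end{document}
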